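\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assH}{H\hspace{-3pt}}
\newtheorem{assB}{B\hspace{-3pt}}
\newtheorem{assC}{C\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\QP}{\check\Pi_{n,d}}
\newcommand{\ts}{\theta_\star}
\newcommand{\rmd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the sample size needed for the contraction of\\ high-dimensional quasi-posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
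\maketitle

\begin{abstract}
We study quasi-posterior distributions built from a log-concave quasi-likelihood and a spike-and-slab prior on $\R^d$. We strengthen the general theorem of Atchad\'e (2017) by showing that the hypotheses it uses to prove sparsity already imply Euclidean contraction, with exponential tails. We then consider logistic regression with $s$ non-zero coefficients, bounded covariates, and a restricted eigenvalue condition on the Fisher information. In this setting the rate $\sqrt{s\log(d)/n}$ was known for sample sizes $n\gtrsim s^2\log d$. We show that the posterior distribution does need this many observations, whatever the parameter of its Laplace slab. A convex loss with a quadratic tail lowers the requirement to $s\log(s)\log(d)$. A two-stage quasi-likelihood attains the rate on the whole range $n\gtrsim s\log d$, which is optimal when $d\ge s^2$. The two constructions extend to binary graphical models.
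\end{abstract}

\section{Introduction}

Let $Z$ be a data set of size $n$, and let $q_{n,\theta}(Z)>0$ measure how well a parameter $\theta\in\R^d$ fits it. Given a prior $\Pi$, the associated quasi-posterior (QP) distribution is
\begin{equation}\label{qp}
\QP(\rmd\theta|Z)\propto q_{n,\theta}(Z)\,\Pi(\rmd\theta).
\end{equation}
It is the posterior distribution when $q_{n,\theta}$ is the likelihood. Other choices have been common since \cite{CH}. We work with the spike-and-slab prior of \cite{CSV,A},
\begin{equation}\label{prior}
\Pi(\rmd\theta)=\sum_{\delta\in\{0,1\}^d}\pi_\delta\Big(\frac\rho2\Big)^{\|\delta\|_0}e^{-\rho\|\theta\|_1}\mu_\delta(\rmd\theta),
\end{equation}
where $\rho>0$, and $\mu_\delta$ is the Lebesgue measure on the vectors that vanish where $\delta$ does.

Atchad\'e \cite[Theorem 3]{A} gave general conditions for (\ref{qp}) to concentrate near an $s_\star$-sparse vector $\ts$. Curvature of $\log q_{n,\theta}$ on a cone yields sparsity. Curvature on a second set, combined with tests and packing numbers, yields contraction. In logistic regression with bounded covariates and a Fisher information with positive restricted eigenvalues, this gives the rate $\sqrt{s_\star\log(d)/n}$ provided that $n\gtrsim s_\star^2\log d$ \cite[Theorem 4]{A}.

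The general theorem was adapted to Gaussian slabs in \cite{AB}. The quadratic condition has remained in later work, for instance for variational approximations \cite{RSC} and for the recovery of coefficients in generalized linear models \cite{JG}. The model selection results of \cite{LCM,LL} use conditions at least as strong. Sample sizes linear in $s_\star$ are known for point estimators under more structure: sub-Gaussian covariates \cite{NRWY}, moment comparisons \cite{KSST}, or i.i.d.\ data with a risk that is strongly convex on a whole ball \cite{ANW}. We ask what can be done without such structure.

We first improve the general theorem. Theorem \ref{thm:main} derives both sparsity and contraction from curvature on one cone, at one radius. It holds for each data set, and uses no tests. We then obtain the following sample sizes for logistic regression, under only the cone condition of \cite{A} and with the same prior.
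\begin{center}
\begin{tabular}{lll}
\hline
quasi-likelihood & sample size & \\ \hline
likelihood & $s_\star^2\log d$ & sufficient and necessary (Theorems \ref{thm:post}, \ref{thm:lower})\\
loss with a quadratic tail & $s_\star\log(s_\star)\log d$ & sufficient (Theorem \ref{thm:loss})\\
two-stage & $s_\star\log d$ & sufficient and optimal (Theorem \ref{thm:two}, Remark \ref{rem:opt})\\ \hline
\end{tabular}
\end{center}
Thus the quadratic condition cannot be removed from \cite[Theorem 4]{A}, but it is a limitation of the posterior distribution and not of the statistical problem. For binary graphical models on $p$ nodes, the same constructions need a sample size that is nearly linear, or linear, in the maximum degree.

Several ideas in the proofs come from elsewhere. The treatment of the normalizing constant and of the cone follows \cite{CSV,A}. The relative entropy argument behind Lemma \ref{lem:curv} is due to Burstein, Iosevich and Krause \cite{BIK}, who used it to improve the restricted isometry bound of \cite{HR}. We need a one-sided version for vectors that are not identically distributed, and include the proof. Theorem \ref{thm:two} uses an $\ell^r$ penalty with $r$ close to one \cite{K}, algorithmic stability \cite{BE}, and the forward and backward martingale argument of \cite{ACSZ}, which we extend to fixed designs.

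We leave two matters open. We do not know whether the factor $\log s_\star$ is needed in Theorem \ref{thm:loss}. Also, our optimality statements assume $d\ge s_\star^2$, as we do not try to replace $\log d$ by $\log(ed/s_\star)$.

Section \ref{sec:gen} states the general theorem, Sections \ref{sec:logit} and \ref{sec:ising} contain the applications, and Section \ref{sec:proofs} the proofs.

\subsection{Notation}
We write $\|v\|_0$ for the number of non-zero entries of $v$, $v_T$ for its restriction to a set $T$, and $\one_T$ for the indicator of $T$. We set $x_+=\max(x,0)$ and $\sigma(x)=1/(1+e^{-x})$. The support of $\ts$ is $S_\star$, its indicator is $\delta_\star$, and $s_\star=|S_\star|$. The cone of \cite{A} is
\[\N=\{v\in\R^d:\ \|v_{S_\star^c}\|_1\le7\|v_{S_\star}\|_1\}.\]
Every $v\in\N$ satisfies $\|v\|_1\le8\sqrt{s_\star}\|v\|_2$. The letters $c,C$ denote positive constants that may change from line to line and depend at most on $c_1,\dots,c_4$ below.

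\section{Contraction properties of the quasi-posterior distribution}\label{sec:gen}

We keep the assumptions of \cite{A} on the quasi-likelihood and the prior. In this section $\ts$ is an arbitrary reference point, and nothing is assumed about the law of $Z$.

\begin{assH}\label{H1}
For every $z$, the function $\theta\mapsto\log q_{n,\theta}(z)$ is concave and differentiable.
\end{assH}

\begin{assH}\label{H2}
$\pi_\delta=g_{\|\delta\|_0}/\binom d{\|\delta\|_0}$, where $(g_k)$ is a probability distribution such that $c_1d^{-c_3}g_{k-1}\le g_k\le c_2d^{-c_4}g_{k-1}$ for $1\le k\le d$, for positive constants $c_1,\dots,c_4$.
\end{assH}

For given $z$, let $G$ be the gradient of $\theta\mapsto\log q_{n,\theta}(z)$ at $\ts$, and set
\[\D(v)=\log q_{n,\ts}(z)+\ip Gv-\log q_{n,\ts+v}(z).\]
This function is convex and non-negative, with $\D(0)=0$. For $L,\epsilon>0$, let $\mathcal E(L,\epsilon)$ be the set of $z$ such that
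\begin{itemize}
\item[(E1)] $\|G\|_\infty\le\rho/2$;
\item[(E2)] for some matrix $B$ with $\max_jB_{jj}\le L$, $\D(w)\le w'Bw/2$ for all $w$ supported on $S_\star$;
\item[(E3)] $\D(v)\ge2\rho\sqrt{s_\star}\,\epsilon$ for all $v\in\N$ with $\|v\|_2=\epsilon$.
\end{itemize}
The last two conditions are void if $s_\star=0$. Finally, set
\[\Gamma=\log\frac{g_0}{\pi_{\delta_\star}}+s_\star\log\Big(e+\frac{e\sqrt L}\rho\Big)\le s_\star\Big[(1+c_3)\log d+\log\frac e{c_1}+\log\Big(1+\frac{\sqrt L}\rho\Big)\Big].\]

\begin{theorem}\label{thm:main}
Assume H\ref{H1}--H\ref{H2} and $d^{c_4/2}\ge16c_2$. Let $z\in\mathcal E(L,\epsilon)$ and $t>0$. With $\QP(\cdot|z)$-probability at least $1-2e^{-t}$, both of the following hold.
\begin{enumerate}
\item $\D(\theta-\ts)+\rho\|\theta-\ts\|_1+4c_4\|\theta\|_0\log d\le8(\Gamma+t)+16\rho\sqrt{s_\star}\,\epsilon$.
\item If $s_\star\ge1$, then
\[\|\theta-\ts\|_2\le9\epsilon+5\Big(\frac{L\epsilon}{\rho\sqrt{s_\star}}\Big)^{1/2}\frac{\Gamma+t}{\rho\sqrt{s_\star}}.\]
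\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{pf:main}.\end{proof}

The event used in Part (1) of \cite[Theorem 3]{A}, with rate function $\mathsf r$ and constant $\bar L$, is contained in $\mathcal E(\bar L,\epsilon)$ whenever $\mathsf r(\epsilon)\ge4\rho\sqrt{s_\star}\epsilon$. That event is used there only to bound $\|\theta\|_0$. Theorem \ref{thm:main} shows that it also gives $\ell^1$ and $\ell^2$ contraction on all of $\R^d$. For log-concave quasi-likelihoods, the second curvature condition and the packing numbers of Part (2) of that theorem are therefore not needed. Moreover, $L$ bounds only the diagonal of $B$, and not its largest eigenvalue.

\section{Sparse Bayesian logistic regression}\label{sec:logit}

The covariates may be deterministic or random.

\begin{assB}\label{B1}
The pairs $(x_i,Z_i)\in[-1,1]^d\times\{0,1\}$, $1\le i\le n$, are independent, and $\PP(Z_i=1|x_i)=\sigma(\eta_i)$, where $\eta_i=\ip{x_i}{\ts}$.
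\end{assB}

\begin{assB}\label{B2}
For some $\kappa\in(0,1/4]$, the Fisher information $H=n^{-1}\sum_i\E[\sigma'(\eta_i)x_ix_i']$ satisfies $v'Hv\ge\kappa\|v\|_2^2$ for all $v\in\N$.
\end{assB}

The bound on $x_i$ is a choice of scale. For a deterministic design, B\ref{B2} is the condition $\underline\kappa_1>0$ of \cite{A}. We do not use the sparse eigenvalue condition that is also imposed there. Except in Theorem \ref{thm:lower}, we take $\rho=4\sqrt{n\log d}$ as in \cite{A}. We set $s=\max(s_\star,1)$ and
\[\mathsf B=\Big\{\theta\in\R^d:\ \|\theta\|_0\le\frac{Ms}\kappa,\quad\|\theta-\ts\|_2\le\frac M\kappa\sqrt{\frac{s\log d}n}\Big\}.\]
Throughout, $M$ and $d_0$ are large enough constants that depend only on $c_1,\dots,c_4$, and $d\ge d_0$.

\subsection{The posterior distribution}
For a deterministic design, let $\nu$ be the smallest non-negative number such that
\[\sum_i\sigma'(\eta_i)|\ip{x_i}v|^3\le\nu\|v\|_2\sum_i\sigma'(\eta_i)\ip{x_i}v^2,\qquad v\in\N.\]
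This is a restricted nonlinearity coefficient in the sense of \cite{BC}. It always satisfies $\nu\le8\sqrt s$.

\begin{theorem}\label{thm:post}
Assume H\ref{H2} and B\ref{B1}--B\ref{B2} with a deterministic design, and let $q_{n,\theta}$ be the likelihood. If $n\ge576\,\nu^2\kappa^{-2}s\log d$, then $\E\,\QP(\mathsf B^c|Z)\le3/d^2$.
\end{theorem}
\begin{proof}See Section \ref{pf:post}.\end{proof}

When the two restricted eigenvalues in \cite[Theorem 4]{A} are both of order $\kappa$, the radius obtained there is proportional to $\kappa^{-3/2}$, against $\kappa^{-1}$ here. The worst-case sample size is still $s^2\log d$, and this cannot be improved.

\begin{theorem}\label{thm:lower}
Assume H\ref{H2}, and let $q_{n,\theta}$ be the likelihood. There is a universal $\kappa_0>0$, and for each $K\ge8$ a constant $A_K$, with the following property. Let $s\ge8$ be even, $n\ge A_Ks\log(s)\log(d)$, $d\ge n^2$, and let $\rho>0$ be arbitrary. Set
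\[\tau=1\ \text{ if }\rho\ge\frac{8n}s,\qquad\tau=\min\Big(1,\frac{s^{3/2}\log d}{100\,n}\Big)\ \text{ otherwise}.\]
Then there exist a deterministic design and an $s$-sparse $\ts$ satisfying B\ref{B1}, such that $v'Hv\ge\kappa_0\|v\|_2^2$ whenever $\|v\|_1\le K\sqrt s\|v\|_2$, and
\[\E\,\QP\big(\|\theta-\ts\|_2\le\tau/4\,\big|\,Z\big)\le d^{-s/16}.\]
\end{theorem}
\begin{proof}See Section \ref{pf:lower}.\end{proof}

The bound on $H$ covers $\N$ and all $K^2s$-sparse vectors, so both eigenvalue conditions of \cite{A} hold. With $\rho=4\sqrt{n\log d}$, the posterior distribution is not even consistent when $n\le s^2\log(d)/4$. With any other $\rho$, it misses the rate $\sqrt{s\log(d)/n}$ when $n=o(s^2\log d)$.

\subsection{A loss with a quadratic tail}
In the example behind Theorem \ref{thm:lower}, the information about one direction sits in about $n/s$ observations. The logistic loss grows only linearly on these observations, and the prior overrules it. This suggests the loss
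\begin{equation}\label{phi}
\phi(t)=\frac34-\frac t2+\frac{t^2}8\quad(t\le0),\qquad\phi(t)=\frac{3+t}4e^{-t}\quad(t\ge0).
\end{equation}
It is convex and satisfies $\phi'(t)=e^{-t}\phi'(-t)$. Hence it is a proper loss for the logit link \cite{RW}, and it estimates the same $\ts$. With $Y_i=2Z_i-1$, we set
\begin{equation}\label{q1}
\ell_i(\theta)=\phi(Y_i\ip{x_i}\theta),\qquad q_{n,\theta}(Z)=\exp\Big(-\sum_{i=1}^n\ell_i(\theta)\Big).
\end{equation}

\begin{theorem}\label{thm:loss}
Assume H\ref{H2} and B\ref{B1}--B\ref{B2}, and let $q_{n,\theta}$ be given by (\ref{q1}). There is a universal constant $A$ such that $\E\,\QP(\mathsf B^c|Z)\le4/d^2$ whenever
\[n\ge A\,\frac s\kappa\,\log\Big(\frac s\kappa\Big)\log d.\]
\end{theorem}
\begin{proof}See Section \ref{pf:loss}.\end{proof}

\subsection{The optimal sample size}
The factor $\log s$ cannot be removed by a better bound on the sparse eigenvalues of the sample. Indeed, for a wide range of $s$, a random set of fewer than $cs\log(s)\log(d/s)$ rows of a Walsh matrix annihilates some $s$-sparse vector \cite{BLLMR}. We avoid such bounds by using a stable estimator.

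Let $i_1,\dots,i_n$ be a uniformly random ordering of $1,\dots,n$, independent of the observations and from now on counted as part of $Z$. Put $I_t=\{i_1,\dots,i_t\}$ and $r=1+1/\log d$. For $0\le t\le n$, define
\[\hat\theta_t=\operatorname*{argmin}_{\theta\in\R^d}\Big\{\sum_{i\in I_t}\ell_i(\theta)+R(\theta)\Big\},\qquad R(\theta)=\rho\sum_{j=1}^d\Big(|\theta_j|+\frac{|\theta_j|^r}r\Big).\]
Let $\bar\theta$ be the average of $\hat\theta_t$ over $\mathcal T=\{\lceil n/2\rceil,\dots,n\}$, and take the Gaussian quasi-likelihood
\begin{equation}\label{q2}
q_{n,\theta}(Z)=\exp\Big(-\frac n2\|\theta-\bar\theta\|_2^2\Big).
\end{equation}
Neither $s$ nor $\kappa$ enters this construction.

\begin{theorem}\label{thm:two}
Assume H\ref{H2} and B\ref{B1}--B\ref{B2} with $\kappa\ge1/d$, and let $q_{n,\theta}$ be given by (\ref{q2}). For every $n\ge4\log d$,
\[\PP\Big(\|\bar\theta-\ts\|_2>\frac M\kappa\sqrt{\frac{s\log d}n}\Big)\le\frac5{d^2}\qquad\text{and}\qquad\E\,\QP(\mathsf B^c|Z)\le\frac7{d^2}.\]
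\end{theorem}
\begin{proof}See Section \ref{pf:two}.\end{proof}

\begin{remark}\label{rem:opt}
For fixed $\kappa$ and $d\ge s^2$, Theorem \ref{thm:two} is optimal by the standard minimax lower bound (compare \cite{AG}). Take the $x_i$ uniform on $\{-1,1\}^d$. The fourth moment computation of Section \ref{pf:lower} shows that B\ref{B2} holds with $\kappa=\sigma'(4)/2$ whenever $\|\ts\|_2\le1$. The Kullback--Leibler divergence between the laws of the data under $\theta$ and under $0$ is at most $n\|\theta\|_2^2/8$. By Fano's inequality, every estimator then has worst-case error at least $c\min(1,\sqrt{s\log(d)/n})$ with constant probability. In particular, no method is uniformly consistent unless $n/(s\log d)\to\infty$.
\end{remark}

\section{Quasi-Bayesian inference of large binary graphical models}\label{sec:ising}

For a symmetric $p\times p$ matrix $\theta$, consider the probability mass function $f_\theta(x)\propto\exp(\sum_j\theta_{jj}x_j+\sum_{j<k}\theta_{jk}x_jx_k)$ on $\{0,1\}^p$. Let $Z\in\{0,1\}^{n\times p}$, and let $Z_{i(j)}$ be its $i$-th row with the $j$-th entry replaced by $1$.

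\begin{assC}\label{C1}
The rows of $Z$ are i.i.d.\ with law $f_{\ts}$. For some $\kappa$ and every $j$, B\ref{B2} holds for the covariates $x_i=Z_{i(j)}$ and the parameter $\theta_{\star\cdot j}$, the $j$-th column of $\ts$.
\end{assC}

As in \cite{A}, which follows the neighborhood selection of \cite{MB,RWL}, we regress each node on the others. We let $\QP$ be the product of the $p$ resulting QP distributions, with $\rho=4\sqrt{n\log p}$. Set $s_j=\max(\|\theta_{\star\cdot j}\|_0,1)$, $s=\max_js_j$ and $S=\|\ts\|_0$.

\begin{theorem}\label{thm:ising}
Assume C\ref{C1}, and H\ref{H2} with $d=p\ge d_0$. Suppose that either (\ref{q1}) is used and $n\ge A(s/\kappa)\log(s/\kappa)\log p$, or (\ref{q2}) is used, $\kappa\ge1/p$ and $n\ge4\log p$. Then, outside a set of expected QP probability at most $7/p$, we have $\|\theta_{\cdot j}\|_0\le Ms_j/\kappa$ for all $j$, and
\[\max_j\|\theta_{\cdot j}-\theta_{\star\cdot j}\|_2\le\frac M\kappa\sqrt{\frac{s\log p}n},\qquad\|\theta-\ts\|_{\mathsf F}\le\frac M\kappa\sqrt{\frac{(p+S)\log p}n}.\]
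\end{theorem}
\begin{proof}See Section \ref{pf:ising}.\end{proof}

For the pseudo-likelihood, these two rates are stated in \cite[Theorems 10 and 9]{A} under $n\gtrsim s^2\log p$ and $n\gtrsim(p+S)^2\log p$, respectively. The sample sizes in \cite{VMLC,KM} need no eigenvalue condition, but they grow exponentially with $\max_j\|\theta_{\star\cdot j}\|_1$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
We drop $n$ and $z$ from the notation.

\subsubsection{On the normalizing constant}
\begin{lemma}\label{lem:norm}
Under (E2), $\int(q_\theta/q_{\ts})\,\Pi(\rmd\theta)\ge\pi_{\delta_\star}e^{-\rho\|\ts\|_1}(e+e\sqrt L/\rho)^{-s_\star}$.
\end{lemma}
\begin{proof}
Let $h=1/(\rho+\sqrt L)$, and let $w$ be uniform on $[-h,h]^{S_\star}$. Keeping only the term $\delta=\delta_\star$ in (\ref{prior}), the integral is at least
\[\pi_{\delta_\star}(\rho h)^{s_\star}e^{-\rho\|\ts\|_1}\,\E\exp\big(\ip Gw-w'Bw/2-\rho\|w\|_1\big).\]
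By Jensen's inequality, the expectation is at least $\exp(-s_\star Lh^2/6-s_\star\rho h/2)\ge e^{-s_\star}$.
\end{proof}

\subsubsection{Proof of Part (1)}
Since $\D$ is convex and non-negative with $\D(0)=0$, (E3) gives
\begin{equation}\label{lin}
\D(v)\ge2\rho\sqrt{s_\star}\,(\|v\|_2-\epsilon),\qquad v\in\N.
\end{equation}
Write $v=\theta-\ts$ and $U(v)=-\log(q_\theta/q_{\ts})+\rho(\|\theta\|_1-\|\ts\|_1)$. By (E1),
\[U(v)\ge\D(v)+\tfrac12\rho\|v_{S_\star^c}\|_1-\tfrac32\rho\|v_{S_\star}\|_1.\]
If $v\notin\N$, the right side is at least $\D(v)+\rho\|v\|_1/4$. If $v\in\N$, we apply (\ref{lin}) to $\frac78\D(v)$ and use $\sqrt{s_\star}\|v\|_2\ge\|v_{S_\star}\|_1$. In both cases,
\[U(v)\ge\tfrac18\D(v)+\tfrac14\rho\|v\|_1-2\rho\sqrt{s_\star}\,\epsilon\one_\N(v).\]
Set $V(\theta)=\frac18\D(v)+\frac18\rho\|v\|_1+\frac{c_4}2\|\theta\|_0\log d-2\rho\sqrt{s_\star}\epsilon\one_\N(v)$. Then
\begin{align*}
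e^{\rho\|\ts\|_1}\int e^{V(\theta)}\frac{q_\theta}{q_{\ts}}\Pi(\rmd\theta)&\le\sum_\delta\pi_\delta\Big(\frac{\rho d^{c_4/2}}2\Big)^{\|\delta\|_0}\int e^{-\rho\|\theta-\ts\|_1/8}\mu_\delta(\rmd\theta)\\
&\le\sum_kg_k(8d^{c_4/2})^k\le g_0\sum_k(8c_2d^{-c_4/2})^k\le2g_0.
\end{align*}
With Lemma \ref{lem:norm}, this gives $\int e^V\rmd\QP\le2e^\Gamma$. Let $T=\Gamma+t$. By Markov's inequality, with probability at least $1-2e^{-t}$,
\begin{equation}\label{master}
\D(v)+\rho\|v\|_1+4c_4\|\theta\|_0\log d\le8T+16\rho\sqrt{s_\star}\,\epsilon\one_\N(v).
\end{equation}

\subsubsection{Proof of Part (2)}
Assume (\ref{master}), and put $b=T/(\rho\sqrt{s_\star})$ and $\varkappa^2=L\epsilon/(\rho\sqrt{s_\star})$. Averaging over signs shows that some $\iota\in\{-1,1\}^{S_\star}$ has $\iota'B\iota\le Ls_\star$. Applying (E2) and (E3) to $\epsilon\iota/\sqrt{s_\star}$ gives $\varkappa\ge2$. If $v\in\N$, then (\ref{lin}) and (\ref{master}) give $\|v\|_2\le9\epsilon+4b$, which suffices.

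If $v\notin\N$, then $\D(v)+\rho\|v\|_1\le8T$. We move $v$ into the cone by a vector supported on $S_\star$. Let $h=\|v_{S_\star^c}\|_1/(7s_\star)$, so that $h\sqrt{s_\star}\le8b/7$. By the triangle inequality, one of the two vectors $w=\pm h\iota$ has $\|v_{S_\star}+w\|_1\ge hs_\star$, that is, $v+w\in\N$. For $\lambda\in(0,1]$, (\ref{lin}), convexity and (E2) give
\[2\rho\sqrt{s_\star}\Big(\frac\lambda2\|v+w\|_2-\epsilon\Big)\le\D\Big(\frac{\lambda v+\lambda w}2\Big)\le\frac\lambda2\D(v)+\frac12\D(\lambda w)\le4\lambda T+\frac{\lambda^2Ls_\star h^2}4.\]
Hence $\|v+w\|_2\le2\epsilon/\lambda+4b+\lambda\varkappa^2b^2/(3\epsilon)$. Taking $\lambda=\epsilon/(\epsilon+\varkappa b)$ and adding $\|w\|_2\le8b/7$, we get $\|v\|_2\le2\epsilon+\frac73\varkappa b+\frac{36}7b\le2\epsilon+5\varkappa b$. \qed

\subsection{Proof of Theorem \ref{thm:post}}\label{pf:post}
Let $\rho=4\sqrt{n\log d}$, and let $K_0$ be a universal constant. We shall use the following consequence of Theorem \ref{thm:main}:
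\begin{equation}\label{common}
z\in\mathcal E\Big(n,\frac{K_0\rho\sqrt s}{n\kappa}\Big)\quad\Longrightarrow\quad\QP(\mathsf B^c|z)\le\frac2{d^2}.
\end{equation}
Indeed, with $t=2\log d$ we have $\Gamma+t\le Cs\log d$. Part (1) then gives $\|\theta\|_0\le Cs/\kappa$, and Part (2) gives $\|\theta-\ts\|_2\le C\kappa^{-1}\sqrt{s\log(d)/n}$. If $s_\star=0$, the $\ell^1$ bound of Part (1) replaces Part (2).

For the likelihood, (E2) holds with $B=\frac14\sum_ix_ix_i'$. By Hoeffding's inequality, (E1) fails with probability at most $2d^{-7}$. Write $u_i=\ip{x_i}v$. By \cite[Lemma 1]{Bach}, the $i$-th observation contributes to $\D(v)$ at least $\sigma'(\eta_i)(e^{-|u_i|}+|u_i|-1)\ge\sigma'(\eta_i)u_i^2/(2+|u_i|)$. The Cauchy--Schwarz inequality then gives, for $v\in\N\setminus\{0\}$,
\[\D(v)\ge\frac{(\sum_i\sigma'(\eta_i)u_i^2)^2}{\sum_i\sigma'(\eta_i)u_i^2(2+|u_i|)}\ge\frac{n\kappa\|v\|_2^2}{2+\nu\|v\|_2}.\]
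For $\epsilon=6\rho\sqrt s/(n\kappa)$, the condition on $n$ reads $\nu\epsilon\le1$. So (E3) holds, and (\ref{common}) applies. \qed

\subsection{A one-sided curvature inequality}
\begin{lemma}\label{lem:curv}
Let $a_1,\dots,a_n$ be independent random vectors in $[-1,1]^d$, with $d\ge2$. Let $\gamma\in(0,1/2]$, $x\ge1$, and $\Lambda=\log(d)\log(1/\gamma)+n\gamma^2+x$. With probability at least $1-2e^{-x}$, for all $v\in\R^d$,
\[\sum_i\ip{a_i}v_+^2\ge\frac1{384}\sum_i\E\ip{a_i}v_+^2-C\Lambda\|v\|_1^2,\]
where $C$ is universal.
\end{lemma}
\begin{proof}
We may assume that $\|v\|_1=1$ and that $\gamma=2^{-J}$ for an integer $J$. Let $(\tilde a_i)$ be an independent copy of $(a_i)$, let $N=2n$, and let $(b_1,\dots,b_N)=(a_1,\dots,a_n,\tilde a_1,\dots,\tilde a_n)$. In the first two steps we condition on these vectors.

\emph{Step 1: entropic descent \cite{BIK}.} For $m=(m_1,\dots,m_l)\in(\mathbb Z^N)^l$, define a probability on $\{1,\dots,d\}\times\{-1,1\}$ and a vector $v^m$ by
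\[p^m(j,y)\propto\exp\Big(y\sum_{k\le l}2^{-k}\sum_im_{ki}b_{ij}\Big),\qquad v_j^m=p^m(j,1)-p^m(j,-1).\]
Given $v$, set $p(j,y)=(yv_j)_+$. We build $m_1,\dots,m_J$ in turn. At stage $l$ we start from $m_l=0$. As long as $\iota\ip{b_i}{v-v^m}>2^{-l}$ for some $i$ and some sign $\iota$, we add $\iota$ to $m_{li}$. By Hoeffding's lemma, such an update changes $\mathsf{KL}(p|p^m)$ by at most
\[-2^{-l}\iota\ip{b_i}{v-v^m}+4^{-l}/2\le-4^{-l}/2.\]
The divergence starts at no more than $\log(2d)$ and stays non-negative. So every stage ends, and
\begin{equation}\label{budget}
\max_i|\ip{b_i}{v-v^{(m_1,\dots,m_l)}}|\le2^{-l}\quad(l\le J),\qquad\sum_{l\le J}4^{-l}\|m_l\|_1\le2\log(2d).
\end{equation}

\emph{Step 2: a union bound.} Let $\beta_1,\dots,\beta_n$ be independent fair bits, and $\beta_{n+i}=1-\beta_i$. Treating each pair $\{i,n+i\}$ separately shows that $\E\exp(-\sum_{i\in I}\beta_i)\le e^{-|I|/4}$ for every set $I$. For $\mathsf m\in\mathbb Z^N$, set $\mathsf c(\mathsf m)=2\log(1/\gamma)\|\mathsf m\|_1+3N\gamma^2+1$. Then
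\[\sum_{\mathsf m}e^{-\mathsf c(\mathsf m)}=e^{-3N\gamma^2-1}\Big(\frac{1+\gamma^2}{1-\gamma^2}\Big)^N\le e^{-1}.\]
For $m\in(\mathbb Z^N)^l$, let $I^m=\{i:\ip{b_i}{v^m}>2^{1-l}\}$. By Markov's inequality and a union bound, with probability at least $1-e^{-x}$, for all $l$ and $m$,
\begin{equation}\label{union}
\sum_{i\in I^m}\beta_i\ge\frac{|I^m|}4-\sum_{k\le l}\mathsf c(m_k)-x.
\end{equation}
Now take any $v$, its code from Step 1, and $u_i=\ip{b_i}v\in[-1,1]$. By (\ref{budget}), $I^{(m_1,\dots,m_l)}$ contains $\{i:u_i>3\cdot2^{-l}\}$ and is contained in $\{i:u_i>2^{-l}\}$. Hence
\[\frac{(u_i)_+^2}{36}-\frac{\gamma^2}4\le\sum_{l\le J}4^{-l}\one\{i\in I^{(m_1,\dots,m_l)}\}\le\frac43(u_i)_+^2.\]
We multiply (\ref{union}) by $4^{-l}$ and sum over $l\le J$. By (\ref{budget}), $\sum_l4^{-l}\sum_{k\le l}\mathsf c(m_k)\le\frac43\sum_k4^{-k}\mathsf c(m_k)\le C\Lambda$. Therefore $\sum_{i\le N}\beta_i(u_i)_+^2\ge\frac1{192}\sum_{i\le N}(u_i)_+^2-C_0\Lambda$, with $C_0$ universal.

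\emph{Step 3: removing the copy.} Exchanging $a_i$ and $\tilde a_i$ whenever $\beta_i=0$ preserves their joint law. So with probability at least $1-e^{-x}$,
\begin{equation}\label{ghost}
\sum_i\ip{a_i}v_+^2\ge\frac1{192}\sum_i\ip{\tilde a_i}v_+^2-C_0\Lambda\qquad\text{for all }\|v\|_1=1.
\end{equation}
Since $e^{-y}\le1-y/2$ on $[0,1]$, for each fixed $v$ we have $\sum_i\ip{\tilde a_i}v_+^2\ge\frac12\sum_i\E\ip{a_i}v_+^2-1$ with probability at least $1-1/e$. If $(a_i)$ violates the lemma with $C=C_0+1$, then (\ref{ghost}) fails with conditional probability at least $1/2$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}
\subsubsection{The design}
Let $k=s/2$, let $P,Q$ be disjoint sets of $k$ indices, and put $\ts=\tau(\one_P+\one_Q)/\sqrt k$. Let $m=\lceil n/k\rceil$, so that $m\le2n/k\le n/2$. Define
\[x_i=\one_P-\one_Q\quad(i\le m),\qquad x_i=\tfrac12\big(\chi_i-k^{-1}\ip{\chi_i}{\one_P}\one_P\big)\quad(i>m),\]
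where the $\chi_i$ are independent and uniform on $\{-1,1\}^d$. All entries lie in $[-1,1]$.

Fix $v$, and let $u_i=\ip{x_i}v$, $\alpha=\ip v{\one_P}/\sqrt k$ and $\beta=\ip v{\one_Q}/\sqrt k$. For $i\le m$ we have $\eta_i=0$, so these rows contribute at least $n(\alpha-\beta)^2/4$ to $\sum_i\sigma'(\eta_i)u_i^2$. For $i>m$ we have $\E\eta_i^2\le1/4$, hence $\PP(|\eta_i|>2)\le1/16$. Also $\E u_i^4\le3(\E u_i^2)^2$. By the Cauchy--Schwarz inequality,
\[\E[\sigma'(\eta_i)u_i^2]\ge\sigma'(2)\Big(1-\frac{\sqrt3}4\Big)\E u_i^2\ge\frac{\sigma'(2)}8(\|v\|_2^2-\alpha^2).\]
Since $\beta^2\le\|v\|_2^2-\alpha^2$, we have $\|v\|_2^2\le3(\|v\|_2^2-\alpha^2)+2(\alpha-\beta)^2$. Thus $\sum_i\E[\sigma'(\eta_i)u_i^2]\ge cn\|v\|_2^2$ with $c$ universal.

Apply Lemma \ref{lem:curv} to $a_i=\sqrt{\sigma'(\eta_i)}x_i$, at $v$ and $-v$, with $x=1$ and $\gamma^2$ a small multiple of $1/(K^2s)$. If $A_K$ is large enough, the required bound on $H$ holds with positive probability. We fix such a realization of the design.

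\subsubsection{The posterior mass near $\ts$}
Let $\theta^0=\tau\one_Q/\sqrt k$. Then $\ip{x_i}{\ts-\theta^0}$ equals $\tau\sqrt k$ for $i\le m$, and $0$ otherwise. The logistic loss is $1$-Lipschitz, so $q_{\theta^0}\ge e^{-m\tau\sqrt k}q_{\ts}$. Write $\pi_{(j)}=g_j/\binom dj$ and $\mathcal B=\{\|\theta-\ts\|_2\le\tau/4\}$. Lemma \ref{lem:norm} at the point $\theta^0$, together with $\E[q_\theta/q_{\ts}]=1$, gives
\begin{equation}\label{low}
\E\,\QP(\mathcal B|Z)\le e^{(m+\rho)\tau\sqrt k}\,(e+e\sqrt n/\rho)^k\,\Pi(\mathcal B)/\pi_{(k)}.
\end{equation}

Let $\theta\in\mathcal B$, and let $T$ be the intersection of its support with $S_\star$. Then $j=|T|\ge31k/16$ and $\|\theta_T\|_1\ge1.6\,\tau\sqrt k$. A ball of radius $\tau/4$ in $\R^j$ has volume at most $(2\tau/\sqrt k)^j$. So, given $T$, the prior probability of $\mathcal B$ is at most $y^je^{-1.6yk}$, where $y=\rho\tau/\sqrt k$. For large $d$, H\ref{H2} gives $g_{l+1}\le g_l/2$. The prior probability that the support contains $T$ is therefore
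\[\binom dj^{-1}\sum_{l\ge0}g_{j+l}\binom{j+l}l\le2^{j+1}\pi_{(j)}\le2^{j+1}\Big(\frac{4k}d\Big)^{j-k}\pi_{(k)}.\]
There are at most $4^k$ sets $T$. Furthermore $y(1+\sqrt n/\rho)\le(1+y)\sqrt n$, $y^{j-k}\le(1+y)^k$, and $(1+y)^2e^{-y/10}\le C$. Since $k\le n\le\sqrt d$, (\ref{low}) becomes
\[\E\,\QP(\mathcal B|Z)\le C^kn^{k/2}\Big(\frac kd\Big)^{15k/16}e^{(m-\rho/2)\tau\sqrt k}\le C^kd^{-7k/32}e^{(m-\rho/2)\tau\sqrt k}.\]
If $\rho\ge8n/s$, then $m\le\rho/2$. Otherwise $m\tau\sqrt k\le k\log(d)/16$, by the choice of $\tau$. In both cases the bound is at most $C^kd^{-5k/32}\le d^{-s/16}$ for $d\ge d_0$. \qed

\subsection{Proof of Theorem \ref{thm:loss}}\label{pf:loss}
Set $\psi=-\phi'$. From (\ref{phi}),
\begin{equation}\label{props}
\psi(t)=\frac{2+|t|}4e^{-t_+},\qquad\phi''(t)=\frac{1+t_+}4e^{-t_+},\qquad\psi^2\le\frac\phi2.
\end{equation}
In particular, $\phi''$ is non-increasing and at most $1/4$. So H\ref{H1} holds, and (E2) holds with $B=\frac14\sum_ix_ix_i'$ and $L=n$.

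\emph{The score.} We have $G=\sum_i\xi_ix_i$ with $\xi_i=Y_i\psi(Y_i\eta_i)$. Let $a=|\eta_i|$. Given $x_i$, and up to a common sign, $\xi_i$ equals $(2+a)e^{-a}/4$ with probability $\sigma(a)$ and $-(2+a)/4$ with probability $\sigma(-a)$. So it is centered, and for $k\ge2$,
\[\E[|\xi_i|^k|x_i]\le4^{-k}(2+a)^ke^{-a}\le4^{-k}k^ke^{2-k}\le2\cdot4^{-k}k!.\]
Bernstein's inequality \cite[Theorem 2.10]{BLM} then bounds each tail of $\sum_i\xi_ix_{ij}$ at the level $\sqrt{nx/2}+x/4$ by $e^{-x}$. By Doob's inequality, the same holds for the maximum of the partial sums. Taking $x=4\log d\le n$, we obtain for any ordering independent of the observations
\begin{equation}\label{score}
\PP\Big(\max_{t\le n}\Big\|\sum_{i\in I_t}\xi_ix_i\Big\|_\infty>\frac\rho2\Big)\le\frac2{d^3}\le\frac1{d^2}.
\end{equation}

\emph{The curvature.} We have $\D=\sum_i\D_i$, where $\D_i(v)=\ell_i(\ts+v)-\ell_i(\ts)+\xi_i\ip{x_i}v\ge0$. Define
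\[a_i=-e^{-(Y_i\eta_i)_+/2}\,Y_ix_i\in[-1,1]^d,\qquad f_i(v)=\ip{a_i}v_+^2,\qquad F_i(v)=\E f_i(v).\]
If $Y_i\ip{x_i}v<0$, then $\phi''\ge\frac14e^{-(Y_i\eta_i)_+}$ on the segment from $Y_i\eta_i$ to $Y_i\ip{x_i}{\ts+v}$. Hence $\D_i\ge f_i/8$. Since $\sigma(t)e^{-t_+}=\sigma(-|t|)\ge\sigma'(t)$, we also have $\E[f_i(v)|x_i]\ge\sigma'(\eta_i)\ip{x_i}v^2$. Thus
\begin{equation}\label{fF}
f_i(v)\le8\D_i(v)\quad(v\in\R^d),\qquad\sum_iF_i(v)\ge n\kappa\|v\|_2^2\quad(v\in\N).
\end{equation}
Apply Lemma \ref{lem:curv} with $x=3\log d$ and $\gamma^2$ a small multiple of $\kappa/s$. On $\N$ we have $\|v\|_1^2\le64s\|v\|_2^2$, and $64Cs\Lambda\le n\kappa/768$ if $A$ is large enough. So with probability at least $1-d^{-2}$, $\D(v)\ge n\kappa\|v\|_2^2/6144$ on $\N$. This is (E3) with $\epsilon=12288\,\rho\sqrt s/(n\kappa)$. We conclude by (\ref{score}) and (\ref{common}). \qed

\subsection{Proof of Theorem \ref{thm:two}}\label{pf:two}
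We keep the notation of Section \ref{pf:loss}, and put $\hat v_t=\hat\theta_t-\ts$ and $b=\sqrt{s/\kappa}$. Since $\ts\in\N$ and $\eta^2\sigma'(\eta)\le1$, B\ref{B2} gives $\|\ts\|_2^2\le1/\kappa\le d$. Therefore $\|\ts\|_1\le b$ and $\|\ts\|_\infty^{r-1}\le\sqrt e\le2$. Let $\mathcal G$ be the complement of the event in (\ref{score}).

\subsubsection{The estimators lie in the cone}
On $\mathcal G$, the definition of $\hat\theta_t$ and the convexity of $R$ give
\[0\le\sum_{i\in I_t}\D_i(\hat v_t)\le\frac\rho2\|\hat v_t\|_1+R(\ts)-R(\hat\theta_t)\le\frac{7\rho}2\|(\hat v_t)_{S_\star}\|_1-\frac\rho2\|(\hat v_t)_{S_\star^c}\|_1.\]
The second inequality also gives $\rho\|\hat\theta_t\|_1\le R(\hat\theta_t)\le3\rho\|\ts\|_1+\frac\rho2\|\hat v_t\|_1$. With (\ref{fF}), we obtain on $\mathcal G$, for all $t$,
\begin{equation}\label{cone}
\hat v_t\in\N,\qquad\|\hat\theta_t\|_1\le7b,\qquad\|\hat v_t\|_1\le8b,\qquad\sum_{i\in I_t}f_i(\hat v_t)\le28\rho\sqrt s\,\|\hat v_t\|_2.
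\end{equation}

\subsubsection{Stability}
Fix $t\ge1$, and let $\Delta=\hat\theta_t-\hat\theta_{t-1}$, $M_j=\max(|\hat\theta_{t,j}|,|\hat\theta_{t-1,j}|)$ and $\psi_t=\psi(Y_{i_t}\ip{x_{i_t}}{\hat\theta_t})$. The second derivative of $|y|^r/r$ is at least $M_j^{r-2}/\log d$ on $[-M_j,M_j]\setminus\{0\}$. We subtract the optimality conditions for $\hat\theta_t$ and $\hat\theta_{t-1}$, and use the monotonicity of the subdifferentials of the other terms. This gives
\[\frac\rho{\log d}\sum_{j:M_j>0}\Delta_j^2M_j^{r-2}\le-\ip{\nabla\ell_{i_t}(\hat\theta_t)}\Delta\le\psi_t\|\Delta\|_1.\]
On $\mathcal G$, H\"older's inequality and (\ref{cone}) give $\sum_jM_j^{2-r}\le d^{r-1}(14b)^{2-r}\le14eb$. By the Cauchy--Schwarz inequality, $\|\Delta\|_1\le14eb\,\psi_t\log(d)/\rho$.

The minimum of the objective at time $t$ exceeds the minimum at time $t-1$ by at least $\ell_{i_t}(\hat\theta_t)$. It equals $0$ at time $0$, and is at most $n\phi(0)=3n/4$ at time $n$. So by (\ref{props}), $\sum_t\psi_t^2\le\frac12\sum_t\ell_{i_t}(\hat\theta_t)\le3n/8$. Since $\rho^2=16n\log d$,
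\begin{equation}\label{stab}
\sum_{t=1}^n\|\hat\theta_t-\hat\theta_{t-1}\|_1^2\le Cb^2\log d\qquad\text{on }\mathcal G.
\end{equation}

\subsubsection{From empirical to expected curvature}
Let $X_t\in[0,K]$ be adapted to a filtration, with one-step conditional means $\mu_t$. Since $e^{-y}\le1-y/2$ and $e^y\le1+2y$ on $[0,1]$, the exponential supermartingale argument shows that each of
\begin{equation}\label{mart}
\sum_t\mu_t\le2\sum_tX_t+4K\log d,\qquad\sum_tX_t\le2\sum_t\mu_t+2K\log d
\end{equation}
fails with probability at most $d^{-2}$.

Let $v_t=\hat v_t$ if $\|\hat v_t\|_1\le8b$, and $v_t=0$ otherwise. Then $v_t$ depends only on the set $I_t$ and the observations in it, and $v_t=\hat v_t$ on $\mathcal G$. All values $f_i(v_t)$ and $F_i(v_t)$ lie in $[0,K]$ with $K=64b^2$. We write $X\preceq X'$ for $X\le C(X'+b^2\log d)$. From now on, sums over $t$ run over $\mathcal T$.

First, let time run forward. Given the first $t-1$ indices and their observations, $i_t$ is uniform outside $I_{t-1}$. Given also $i_t$, the observation $(x_{i_t},Z_{i_t})$ has its original law. Two applications of (\ref{mart}) give
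\begin{equation}\label{fwd}
\sum_t\frac1{n-t+1}\sum_{i\notin I_{t-1}}F_i(v_{t-1})\preceq\sum_tF_{i_t}(v_{t-1})\preceq\sum_tf_{i_t}(v_{t-1}).
\end{equation}
Next, let time run backward. Given all the observations and $i_{t+1},\dots,i_n$, the vector $v_t$ is known and $i_t$ is uniform on $I_t$. Two more applications give
\begin{equation}\label{bwd}
\sum_t\frac1t\sum_{i\in I_t}F_i(v_t)\preceq\sum_tF_{i_t}(v_t),\qquad\sum_tf_{i_t}(v_t)\preceq\sum_t\frac1t\sum_{i\in I_t}f_i(v_t).
\end{equation}
Finally, $f_i(v)\le2f_i(w)+2\|v-w\|_1^2$, and likewise for $F_i$. So on $\mathcal G$, (\ref{stab}) gives
\begin{equation}\label{shift}
\sum_tF_{i_t}(v_t)\preceq\sum_tF_{i_t}(v_{t-1}),\qquad\sum_tf_{i_t}(v_{t-1})\preceq\sum_tf_{i_t}(v_t).
\end{equation}

With probability at least $1-5/d^2$, $\mathcal G$ and (\ref{fwd})--(\ref{shift}) all hold. The sum $\sum_tn^{-1}\sum_{i\le n}F_i(v_t)$ is at most the first term of (\ref{fwd}) plus the first term of (\ref{bwd}). Chaining the three displays, and using (\ref{fF}), (\ref{cone}) and $t\ge n/2$, we get
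\[\kappa\sum_t\|\hat v_t\|_2^2\le\sum_t\frac1n\sum_{i\le n}F_i(v_t)\preceq\sum_t\frac1t\sum_{i\in I_t}f_i(v_t)\le\frac{56\rho\sqrt s}n\sum_t\|\hat v_t\|_2.\]
Let $\omega^2$ be the average of $\|\hat v_t\|_2^2$ over $\mathcal T$. Since $n/2\le|\mathcal T|\le n$, we have $n\kappa\omega^2\le C(\rho\sqrt s\,\omega+s\log(d)/\kappa)$. Solving for $\omega$, and using Jensen's inequality and $\hat v_t\in\N$,
\begin{equation}\label{pilot}
\|\bar\theta-\ts\|_2\le\omega\le\frac C\kappa\sqrt{\frac{s\log d}n},\qquad\|\bar\theta-\ts\|_1\le8\sqrt s\,\omega.
\end{equation}
This proves the first claim.

\subsubsection{The quasi-posterior distribution}
Assume (\ref{pilot}). Let $\tilde\theta_j=\bar\theta_j\one\{|\bar\theta_j|>\rho/(2n)\}$ and $\tilde s=\|\tilde\theta\|_0$. Then
\[\tilde s\le s+\frac{2n}\rho\|\bar\theta-\ts\|_1\le\frac{Cs}\kappa,\qquad\|\tilde\theta-\ts\|_2\le\omega+\frac{\rho\sqrt s}{2n}.\]
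We apply Theorem \ref{thm:main} with $\tilde\theta$ as the reference point, which is allowed because that theorem holds for each fixed $z$. Here $G=n(\bar\theta-\tilde\theta)$ and $\D(v)=n\|v\|_2^2/2$. So (E1)--(E3) hold with $L=n$ and $\epsilon=4\rho\sqrt{\max(\tilde s,1)}/n$. By Part (1), with QP probability at least $1-2/d^2$,
\[\frac n2\|\theta-\tilde\theta\|_2^2+4c_4\|\theta\|_0\log d\le C(\tilde s+1)\log d.\]
Such a $\theta$ belongs to $\mathsf B$. \qed

\subsection{Proof of Theorem \ref{thm:ising}}\label{pf:ising}
For each $j$, the pairs $(Z_{i(j)},Z_{ij})$ satisfy B\ref{B1} with parameter $\theta_{\star\cdot j}$. We apply Theorem \ref{thm:loss} or Theorem \ref{thm:two} to each column, and take a union bound over the $p$ columns. The Frobenius bound follows by summing the squared errors, since $\sum_js_j\le p+S$. \qed

\end{document}
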